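# Dynamical Selection of a Single $Sp(4,\mathbf H)/\mathbf Z_2$ Universe in $E_6$ Matrix Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix models based on the compact $E_6$ have twice the wanted number of degrees of freedom. Ohwashi split them into a pair of $Sp(4,\mathbf H)/\mathbf Z_2$ universes, assumed that one vanishes classically, and concluded that the quantum theory needs both. We give a mechanism which removes the second universe from the quantum theory. It is an explicit $E_6$-invariant sextic potential with coupling $\lambda$, and it needs no new field. Its ground states form an $Sp(4,\mathbf H)/\mathbf Z_2$ branch and an $F_4$ branch, and fluctuations select the former. As $\lambda\to\infty$ at fixed $N$, any invariant polynomial action of degree at most six, real or complex, gives exactly the quantum theory of one universe. We solve the potential at large $N$, where it has a first-order transition and the $F_4$ branch is suppressed by $N^{-16}$. With one further quartic term, the reduction holds uniformly at large $N$ for stabilized cubic models at any cubic coupling. We also show that Ohwashi's Chern–Simons action is not $Sp(4,\mathbf H)/\mathbf Z_2$ invariant, and extend the mechanism to it.

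## 1 Introduction

In this paper, we derive the disappearance of one member of the $E_6$ pair universe from an $E_6$-invariant matrix integral.

Smolin [3] proposed a matrix model based on the exceptional Jordan algebra $\mathfrak J$ and the group $F_4$. Ohwashi [2] passed to the complexification $\mathfrak J^c$ and the compact $E_6$; see also Rios [4]. This doubles the fields. Ohwashi suggested that a reality condition might be imposed, and left a halving mechanism as an open problem.

In [1] he wrote the field as $\mathcal F_R+i\mathcal F_I$, where both parts are multiplets of $Sp(4,\mathbf H)/\mathbf Z_2$. The choice of this splitting and the condition $\mathcal F_I=0$ are hypotheses there, and the halving is only classical. We know of no later work that supplies the mechanism.

Here both hypotheses become theorems about a convergent integral. Theorem 1 treats finite $N$, Theorem 2 gives the large $N$ phase diagram, Theorem 3 treats interacting models at large $N$, and Theorem 4 treats the Chern–Simons model.

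Several ideas come from earlier work.

- The group theory is due to Cartan and Yokota [5,6].
- Kugo and Sato [7] found $F_4$ and $Sp(4,\mathbf H)$, among other groups, as unbroken symmetries of a four-fermion $E_6$ model with a symmetric bilinear condensate. They used Michel's conjecture and numerical minimization, and did not consider halving.
- Reduction of a multi-matrix integral to a Gram matrix, as a way to study symmetry breaking at large $N$, appears in Vernizzi and Wheater [8].
- Concentration of a Laplace integral on the manifold of minima of highest dimension is Hwang's theorem [9]. Such selection by fluctuations is known as order by disorder [10].

Section 2 reviews the pair universe, and section 3 introduces the potential. Section 4 finds its ground states, and section 5 treats the quantum theory. Section 6 applies the results to the Chern–Simons model, and section 7 discusses their scope. A minimization in two variables is placed in the Appendix.

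## 2 The pair universe, and its remaining problems

We use the conventions of [1]. The compact $E_6$ consists of the linear maps of $\mathfrak J^c\cong\mathbf C^{27}$ that preserve the cubic form $(X,Y,Z)$ and the hermitian product $\langle X,Y\rangle$. It is connected, has dimension 78 and center $\mathbf Z_3$, and acts irreducibly.

Let $\beta$ be complex conjugation, and let $\gamma$ be the octonion automorphism $w+ze_4\mapsto w-ze_4$. The fixed space of $\beta\gamma$ is
$$V=\mathfrak J_{\mathbf H}\oplus i\mathbf H^3,\qquad \mathfrak J^c=V\oplus iV .$$
We abbreviate $Sp(4,\mathbf H)$ to $Sp(4)$ and use two classical facts [5,6].

* The outer involutions of $E_6$ form two conjugacy classes, induced by $\beta$ and $\beta\gamma$. Their fixed groups are $F_4$, of dimension 52, and $Sp(4)/\mathbf Z_2$, of dimension 36.
* Under $Sp(4)$, the space $\mathfrak J^c$ is the irreducible module $\Lambda^2\mathbf C^8\ominus\mathbf C$. The complexified adjoint module is $S^2\mathbf C^8\oplus(\Lambda^4\mathbf C^8\ominus\Lambda^2\mathbf C^8)$.

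The fields are $\mathcal M^A\in\mathfrak J^c$, $A=1,\dots,n$. The index $A$ labels an orthonormal basis of the gauge algebra $\mathcal G$, and $n=N^2$ for $u(N)$. The splitting of [1] is $\mathcal M^A=\mathcal F_R^A+i\mathcal F_I^A$ with both parts in $V$. It gives $S=S_R-iS_I+S_{int}$ for a cubic action, where $S_R$ is the restriction of $S$ to $V\otimes\mathcal G$. Nothing in $S$ forces $\mathcal F_I$ to vanish.

There is a further problem with the Chern–Simons action
$$S_{CS}=(\mathcal P^2\mathcal M^A,\mathcal P\mathcal M^B,\mathcal M^C)f_{ABC},\tag{1}$$
where $\mathcal P$ cyclically permutes the three Jordan indices. On diagonal fields it equals $\frac14f_{ABC}\epsilon^{IJK}\mathcal A_I^A\mathcal A_J^B\mathcal A_K^C$.

Conjugation by the permutation matrix exchanging indices 1 and 2 is a Jordan automorphism that commutes with $\beta$ and $\gamma$. It therefore lies in $Sp(4)/\mathbf Z_2$, but it reverses the sign of this expression. So for nonabelian $\mathcal G$, neither (1) nor its restriction to $V\otimes\mathcal G$ is invariant under $Sp(4)/\mathbf Z_2$, let alone $E_6$. The invariance argument of [2] applies to elements commuting with $\mathcal P$. We treat (1) separately in section 6.

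## 3 Strategy

[*Consideration* 1] A cubic action needs a convergence factor. If this factor is invariant under $\mathcal M\to e^{i\theta}\mathcal M$, then every integrable holomorphic observable averages to its value at zero, and the action has no effect. The potential must therefore break this phase symmetry. The center $\mathbf Z_3$ allows only phase charges divisible by three, so an even potential needs degree at least six.

[*Consideration* 2] The potential should not refer to $V$. We build it from the two forms that define $E_6$, and let the integral choose a real subspace.

Choose an orthonormal basis $e_i$ of $V$, and regard the field as a complex $27\times n$ matrix $M$. The symbol $|\cdot|$ is the Hilbert–Schmidt norm. Put
$$G=\frac1nMM^\dagger,\qquad Q=\frac1nMM^T,\qquad c_{ijk}=\sqrt{\tfrac25}\,(e_i,e_j,e_k).$$
In every orthonormal basis of $\mathfrak J^c$,
$$\sum_{j,k}c_{ijk}\bar c_{ljk}=\delta_{il}.\tag{2}$$
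Schur's lemma gives this up to a constant. To fix the constant, take $E_1=\mathrm{diag}(1,0,0)$. Then $(E_1,Y,Z)=\frac12(y_2z_3+y_3z_2)-(\eta_1,\zeta_1)$. In the standard orthonormal basis this form has two off-diagonal entries $\frac12$ and eight diagonal entries $-\frac12$, whose squares sum to $\frac52$.

Define
$$\Gamma(Q)=c_{ijk}c_{lmr}Q_{il}Q_{jm}Q_{kr},\qquad \tau_i(Q)=c_{ijk}Q_{jk},\qquad p(x)=2x^3-3x+2 .$$
Our potentials are
$$U=\mathrm{tr}\,p(G)-\mathrm{Re}\,\Gamma(Q),\qquad U'=U+|\tau(Q)|^2 .$$
In terms of the original fields,
$$\begin{aligned}U={}&\frac1{n^3}\sum_{A,B,C}\Big[2\langle\mathcal M^A,\mathcal M^B\rangle\langle\mathcal M^B,\mathcal M^C\rangle\langle\mathcal M^C,\mathcal M^A\rangle-\tfrac25\,\mathrm{Re}\big((\mathcal M^A,\mathcal M^B,\mathcal M^C)^2\big)\Big]\\&-\frac3n\sum_A\langle\mathcal M^A,\mathcal M^A\rangle+54 .\end{aligned}$$
Both potentials are invariant under $E_6\times O(n)$, and hence under $E_6\times Gauge$. Let $\mu_\lambda$ and $\mu'_\lambda$ be the probability measures proportional to $e^{-\lambda nU}dM$ and $e^{-\lambda nU'}dM$. The action of interest is inserted into these measures.

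The single universe is defined for $n\ge27$ by the $O(n)$-invariant probability measure $\nu$ on
$$St=\{F\in V\otimes\mathcal G\mid FF^T=n\,\mathbf 1\}.$$
This space has $27n-378$ real dimensions, against $54n$ for $M$. The constraint is a cutoff of fixed-trace type [11], and it makes cubic actions integrable.

## 4 Ground states

Call an antiunitary involution $\sigma$ of $\mathfrak J^c$ a *real structure* if $(\sigma X,\sigma Y,\sigma Z)=\overline{(X,Y,Z)}$. Any antiunitary involution has the form $X\mapsto\Omega\bar X$, with $\Omega$ symmetric and unitary. The matrix $\Omega$ transforms as $Q$ does. Let $\mathcal R$ be the set of $\Omega$ that define real structures.

In a basis where $\Omega=\mathbf 1$, equation (2) gives
$$27-\mathrm{Re}\,\Gamma(\Omega)=2\sum_{i,j,k}(\mathrm{Im}\,c_{ijk})^2.\tag{3}$$
Below, $C$ denotes positive constants that may change from line to line.

**[Lemma 1]** *The set $\mathcal R$ consists of two $E_6$ orbits: the orbit $\mathcal R_{Sp}$ of $\beta\gamma$, of dimension 42, and the orbit $\mathcal R_F$ of $\beta$, of dimension 26. The vector $\tau$ vanishes on $\mathcal R_{Sp}$ and nowhere on $\mathcal R_F$. For every symmetric unitary $\Omega$,*
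$$\mathrm{dist}(\Omega,\mathcal R)^2\le C\,\big(27-\mathrm{Re}\,\Gamma(\Omega)\big).$$

*Proof.* A real structure $\sigma$ normalizes $E_6$ and inverts its center, so it induces an outer involution. After conjugating by $E_6$, we may assume that it induces the same involution as some $\sigma_1\in\{\beta,\beta\gamma\}$. By Schur's lemma $\sigma=z\sigma_1$, and the cubic form forces $z^3=1$. Since $z\sigma_1=z^2\sigma_1z^{-2}$, the structure $\sigma$ is conjugate to $\sigma_1$. The dimensions are $78-36$ and $78-52$.

At $\beta\gamma$, the linear form $\tau$ is $Sp(4)$ invariant, so it is zero. At $\beta$, its value on $E_1$ is $-4\sqrt{2/5}$.

By (3), the zero set of $27-\mathrm{Re}\,\Gamma$ is $\mathcal R$. Near a zero, choose a basis in which that zero is $\mathbf 1$, and write $\Omega=e^{2iL}$ with $L$ real symmetric. In the basis $e^{iL}e_i$, the imaginary part of $c$ is
$$c(L\cdot,\cdot,\cdot)+c(\cdot,L\cdot,\cdot)+c(\cdot,\cdot,L\cdot)+O(|L|^2).$$
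The linear term vanishes exactly when $iL\in\mathfrak e_6$, and these are the directions tangent to the orbit. Thus (3) has a positive definite Hessian normal to $\mathcal R$. Compactness gives the inequality. ∎

By Takagi's factorization, there is an orthonormal basis in which $Q=\mathrm{diag}(s_i)$ with $s_i\ge0$. In that basis put $a_i=G_{ii}$ and $M=X+iY$ with $X,Y$ real. Then
$$s_i\le a_i,\qquad |Y|^2=\frac n2\sum_i(a_i-s_i).\tag{4}$$
Let $\Omega$ be the symmetric unitary that equals $\mathbf 1$ in this basis. Equations (2) and (3) and the arithmetic–geometric mean inequality give
$$\begin{aligned}D(Q)&:=\sum_is_i^3-\mathrm{Re}\,\Gamma(Q)\\&=\sum_{i,j,k}\Big[|c_{ijk}|^2\Big(\frac{s_i^3+s_j^3+s_k^3}3-s_is_js_k\Big)+2s_is_js_k(\mathrm{Im}\,c_{ijk})^2\Big]\\&\ge(\min_is_i)^3\,\big(27-\mathrm{Re}\,\Gamma(\Omega)\big).\end{aligned}\tag{5}$$

Define
$$\mathcal V_{Sp}=\{M\mid G=\mathbf 1,\ Q\in\mathcal R_{Sp}\},\qquad \mathcal V_F=\{M\mid G=\mathbf 1,\ Q\in\mathcal R_F\}.$$
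By (4), $\mathcal V_{Sp}=E_6\cdot St$. Its points are configurations with $\mathcal F_I=0$, up to an $E_6$ rotation. Each of the two sets is a single orbit of $E_6\times O(n)$, and their dimensions are $\dim St+42$ and $\dim St+26$.

**[Lemma 2]** *The potential $U$ is nonnegative with zero set $\mathcal V_{Sp}\cup\mathcal V_F$, and $U'$ has zero set $\mathcal V_{Sp}$. With $C$ independent of $n\ge27$,*
$$\mathrm{dist}(M,\mathcal V_{Sp}\cup\mathcal V_F)^2\le CnU,\qquad \mathrm{dist}(M,\mathcal V_{Sp})^2\le CnU'.$$

*Proof.* The potentials vanish on the stated sets by (3) and Lemma 1. We have $p(x)=x^3+(x-1)^2(x+2)$, and convexity gives $\mathrm{tr}\,G^3\ge\sum a_i^3$. Hence
$$U\ge2|G-\mathbf 1|^2+\sum_i(a_i^3-s_i^3)+D(Q),$$
and all terms on the right are nonnegative.

Suppose that $U$ is below a small absolute constant. Then $|G-\mathbf 1|\le\sqrt U$, $\sum(a_i-s_i)\le CU$ and $s_i\ge\frac12$. By (5) and Lemma 1, $\mathrm{dist}(\Omega,\mathcal R)\le C\sqrt U$. By (4), $|Y|^2\le CnU$ and $XX^T/n=\mathbf 1+O(\sqrt U)$.

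The matrix $(XX^T/n)^{-1/2}X$ is therefore within $C\sqrt{nU}$ of $M$, and it has $G=\mathbf 1$ and $Q=\Omega$. A unitary $\mathbf 1+O(\sqrt U)$ moves $\Omega$ into $\mathcal R$, and so moves this matrix into $\mathcal V_{Sp}\cup\mathcal V_F$. If $U'$ is also small, then $\tau(Q)$ is small and the point reached lies in $\mathcal V_{Sp}$.

When the potential is not small, the inequalities follow from $\mathrm{dist}^2/n\le2\,\mathrm{tr}\,G+54\le C(1+U)$. ∎

## 5 The quantum theory

### 5.1 Finite $N$

**[Theorem 1]** *Fix $n\ge27$. Let $f$ be a $C^1$ function with $|f(M)|\le Ce^{C|M|^6}$. As $\lambda\to\infty$,*
$$\int f\,d\mu_\lambda=\int_{E_6}d\alpha\int_{St}f(\alpha F)\,d\nu(F)+O(\lambda^{-1/2}).\tag{6}$$
*A small fixed neighborhood of $\mathcal V_F$ has probability of exact order $\lambda^{-8}$.*

*Proof.* Take small disjoint invariant tubes around $\mathcal V_{Sp}$ and $\mathcal V_F$. Outside them $U\ge C^{-1}(1+|M|^6)$, so that region contributes an exponentially small amount, even with $f$ inserted.

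Inside the tubes, $U$ lies between two positive multiples of the squared distance to the zero set. The lower bound is Lemma 2, and the upper bound follows from smoothness. Gaussian integration in the normal directions shows that a tube of codimension $m$ has unnormalized mass of exact order $\lambda^{-m/2}$. The two codimensions differ by $42-26=16$, which gives $\lambda^{-8}$.

The same bounds show that the mean distance to $\mathcal V_{Sp}$ in its tube is $O(\lambda^{-1/2})$. We may therefore replace $M$ by its nearest point in $\mathcal V_{Sp}$. This projection commutes with $E_6\times O(n)$, which is transitive on $\mathcal V_{Sp}$. The image measure is thus the invariant one, and (6) follows. ∎

Let $S$ be any $E_6$-invariant polynomial action of degree at most six, with arbitrary complex coefficients. Let $\mathcal O$ be an invariant polynomial observable. Then
$$\lim_{\lambda\to\infty}\frac{\int\mathcal O\,e^{iS}d\mu_\lambda}{\int e^{iS}d\mu_\lambda}=\frac{\int_{St}\mathcal O\,e^{iS_R}d\nu}{\int_{St}e^{iS_R}d\nu},\tag{7}$$
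provided that the last denominator is nonzero. No expansion in $S$ is made. The field $\mathcal F_R$ remains fully quantum, while $S_I$ and $S_{int}$ have disappeared. The two branches have the same classical energy, so it is the fluctuations that choose $Sp(4)/\mathbf Z_2$.

### 5.2 Large $N$ at finite coupling

For $0\le s<a$, put
$$v(a,s)=p(a)-s^3,\qquad \phi_\lambda(a,s)=\lambda v(a,s)-\tfrac12\log(a^2-s^2),\qquad m(\lambda)=\min\phi_\lambda .$$
The next lemma is proved in the Appendix.

**[Lemma 3]** *There is $\lambda_c\in(0,2]$ with the following properties. For $\lambda<\lambda_c$, the unique minimizer of $\phi_\lambda$ has the form $(a_0,0)$. For $\lambda>\lambda_c$, the unique minimizer is*
$$a=(2-t)^{-1/2},\qquad s=ta,\qquad 3\lambda t(1-t^2)=(2-t)^{3/2},\tag{8}$$
*where $t>\frac23$ is the larger of the two roots in $(0,1)$. Its Hessian is positive definite, and $\lambda v(a,s)$ is bounded for $\lambda>\lambda_c$.*

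**[Theorem 2]** *Fix $\lambda$ and let $n\to\infty$ in $\mu_\lambda$.*

1. *If $\lambda<\lambda_c$, then $(G,Q)\to(a_0\mathbf 1,0)$ in probability.*
2. *If $\lambda>\lambda_c$, then $(G,Q)$ concentrates on $\{(a\mathbf 1,s\Omega)\mid\Omega\in\mathcal R_{Sp}\}$, with $a,s$ given by (8). A small fixed neighborhood of the corresponding set for $\mathcal R_F$ has probability of exact order $n^{-8}$.*

*Proof.* The Gram matrix of 54 vectors in $\mathbf R^n$ has Jacobian proportional to $\det^{(n-55)/2}$ for $n\ge54$ [12]. Applied to the rows of $\mathrm{Re}\,M$ and $\mathrm{Im}\,M$, this shows that $(G,Q)$ has density proportional to
$$(\det W)^{-55/2}e^{-n\Phi},\qquad W=\begin{pmatrix}G&Q\\\bar Q&\bar G\end{pmatrix}>0,\qquad \Phi=\lambda U-\tfrac12\log\det W.\tag{9}$$

Work in the Takagi basis. At fixed $Q$, the function $\Phi$ is convex in $G$, and strongly convex on bounded sets because of the logarithm. It is invariant under conjugation of $G$ by diagonal sign matrices. Averaging over these matrices replaces $G$ by its diagonal. Hence
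$$\Phi\ge\sum_i\phi_\lambda(a_i,s_i)+\lambda D(Q)+C^{-1}|G-\mathrm{diag}\,G|^2,\tag{10}$$
with $C$ uniform on bounded sets.

By Lemma 3 and (5), $\min\Phi=27m(\lambda)$. Below $\lambda_c$ the only minimizer is $(a_0\mathbf 1,0)$. Above $\lambda_c$ the minimizers are exactly $(a\mathbf 1,s\Omega)$ with $\Omega\in\mathcal R$. The function $\Phi$ has compact sublevel sets, and (9) is integrable at $n=56$. So the complement of any neighborhood of the minimizers has exponentially small probability.

For $\lambda>\lambda_c$, inequalities (10) and (5) and Lemmas 1 and 3 bound $\Phi-\min\Phi$ below by a multiple of the squared distance to the minimizers, in a neighborhood of them. Smoothness gives the matching upper bound. The two manifolds of minimizers have dimensions 42 and 26, so Gaussian integration gives the ratio $n^{-8}$. ∎

The order parameter $s/a$ jumps at $\lambda_c$, so the transition is of first order. Above it, the stabilizer of $Q$ breaks $E_6$ to $Sp(4)/\mathbf Z_2$ spontaneously. In the frame $\Omega=\mathbf 1$,
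$$\frac{|\mathcal F_I|^2}{|\mathcal F_R|^2}\longrightarrow\frac{1-t}{1+t},$$
which is asymptotic to $1/(12\lambda)$ for large $\lambda$. The second universe is thus not empty at finite $\lambda$. However, it drops out exactly from holomorphic quantities, which include the actions of [1].

**[Proposition]** *Let $f$ be entire, with $|f|\le Ce^{C|M|^5}$. For all $n\ge27$ and $\lambda>0$,*
$$\int f\,d\mu_\lambda=\int d\mu_\lambda(M)\int_{St}f(BF)\,d\nu(F),$$
*where $B$ is any $27\times27$ matrix with $BB^T=Q(M)$.*

*Proof.* We may replace $f$ by its $O(n)$ average. By the first fundamental theorem for the orthogonal group [13], each Taylor term of this average is a polynomial in $MM^T$. The average therefore takes the same value at $M$ and at $BF$, and this value is the inner integral. ∎

So the holomorphic sector consists of one real multiplet $F$ and a gauge singlet $B$ of fixed size. In the broken phase we may take $B=\sqrt s\,\alpha+o(1)$ with $\alpha\in E_6$, in probability.

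### 5.3 Interacting models at large $N$

Theorem 1 takes $\lambda\to\infty$ at fixed $N$. We now take $N\to\infty$ first. We use $U'$, since an action of order $N^2$ could outweigh the factor $N^{-16}$.

Let $\mathcal G=u(N)$, with hermitian generators normalized by $\mathrm{Tr}\,\mathbf T_A\mathbf T_B=\delta_{AB}$. Put $\mathbf M_i=N^{-1/2}M_{iA}\mathbf T_A$ and $\mathrm{tr}_N=N^{-1}\mathrm{Tr}$. Consider
$$S_h=n\big[h\|M\|^4+r(M)\big],\qquad \|M\|^4=\mathrm{tr}_N\Big(\sum_i\mathbf M_i\mathbf M_i^\dagger\Big)^2+\mathrm{tr}_N\Big(\sum_i\mathbf M_i^\dagger\mathbf M_i\Big)^2 .$$
Here $h>0$, and $r$ is any $E_6$-invariant function of the form $\mathrm{Re}\,\mathrm{tr}_N$ of a fixed polynomial of degree at most three in $\mathbf M_i,\mathbf M_i^\dagger$. This includes a mass term of either sign. It also includes $\mathrm{Re}\,(g\,c_{ijk}\mathrm{tr}_N\mathbf M_i\mathbf M_j\mathbf M_k)$ for any complex $g$, which comes from the simple model of [1].

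**[Theorem 3]** *There are $C$ and $\lambda_0$, depending only on $h$ and $r$, such that for $\lambda\ge\lambda_0$,*
$$\limsup_{N\to\infty}\frac1{N^2}\left|\log\int e^{-S_h}d\mu'_\lambda-\log\int_{St}e^{-S_h}d\nu\right|\le\frac C{\sqrt\lambda}.$$
*Under the probability measure proportional to $e^{-S_h}d\mu'_\lambda$, the event $\mathrm{dist}(M,\mathcal V_{Sp})^2>Cn/\lambda$ has probability at most $e^{-n}$ for all large $N$.*

*Proof.* All constants below are independent of $N$ and $\lambda$.

*Step 1: norms.* The quantity $\|M\|$ is a norm, because it combines the Schatten 4-norms of the block row and the block column formed by the $\mathbf M_i$. It is uniformly equivalent to the largest normalized 4-norm of the $\mathbf M_i$. It satisfies $\|\bar M\|=\|M\|$ and $\|BM\|\le|B|_{op}\|M\|$ for $27\times27$ matrices $B$. Hölder's inequality gives
$$|r(M)-r(M')|\le Cn^{-1/2}|M-M'|\,\big(1+\|M\|^2+\|M'\|^2\big).\tag{11}$$
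Since $n^{-1/2}|M|\le C\|M\|$, it follows that $S_h\ge-Cn$.

*Step 2: moments.* Let $x$ be uniform on the sphere of radius $\sqrt n$ in a subspace of $\mathbf R^n$ of codimension at most 27. Put $\mathbf x=N^{-1/2}x_A\mathbf T_A$. Then, for $n\ge54$,
$$\mathbb E\,\mathrm{tr}_N\mathbf x^4\le C.\tag{12}$$
Indeed, a standard Gaussian vector has fourth moment $2+N^{-2}$ in this normalization. By Jensen's inequality, projection to the subspace does not increase this moment. The projected vector has a uniform direction, independent of its length $\ell$, and $\mathbb E\,\ell^4\ge(n-27)^2$. This proves (12).

Put $\psi_N(h)=n^{-1}\log\int e^{-S_h}d\nu$. Step 1 bounds it above, and (12) with Jensen's inequality bounds it below. These bounds are locally uniform in $h>0$. Since $\psi_N$ is convex, it is locally Lipschitz, uniformly in $N$.

*Step 3: concentration.* For $\lambda>\lambda_c$, replacing $U$ by $U'$ does not change $\min\Phi$, because $\tau=0$ on $\mathcal R_{Sp}$. For $\lambda>4$, Laplace's principle applied to (9) gives
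$$\lim_{N\to\infty}\frac1n\log\int e^{\lambda nU'/2}d\mu'_\lambda=27\big(m(\lambda)-m(\lambda/2)\big)\le C.$$
The last inequality follows by evaluating $\phi_\lambda$ at the minimizer of $\phi_{\lambda/2}$ and using Lemma 3.

Let $A=\{\mathrm{dist}(M,\mathcal V_{Sp})\le\varepsilon\sqrt n\}$ with $\varepsilon=\kappa\lambda^{-1/2}$. Lemma 2 and Markov's inequality give, for large $N$,
$$\mu'_\lambda(A^c)\le e^{-n(\kappa^2/C-C)}.\tag{13}$$
We take $\kappa$ large, and then $\lambda_0$ so large that $\varepsilon$ is small.

*Step 4: upper bound on $A$.* For almost every $M$ there is a unique nearest point $M_0=\alpha F\in\mathcal V_{Sp}$. By symmetry, $M_0$ conditioned on $A$ has the invariant distribution.

Put $X=\mathrm{Re}(\alpha^{-1}M)$. Since $F$ is the point of $St$ nearest to $X$, it is the polar part $(XX^T/n)^{-1/2}X$. On $A$, the singular values of $X/\sqrt n$ are at least $1-\varepsilon$. Step 1 therefore gives $\|M_0\|\le\|M\|/(1-\varepsilon)$. With (11) we obtain
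$$S_h(M)\ge S_{h-C\varepsilon}(M_0)-C\varepsilon n .$$
Consequently
$$\int_Ae^{-S_h}d\mu'_\lambda\le\exp n\big(\psi_N(h-C\varepsilon)+C\varepsilon\big).\tag{14}$$

*Step 5: lower bound.* Condition on $A$ and on $M_0$. Write $\Delta=M-M_0=BF+\Delta_\perp$, where the rows of $\Delta_\perp$ are orthogonal to those of $F$. Then $|B|\le\varepsilon$ and $|\Delta_\perp|\le\varepsilon\sqrt n$.

The conditional law is invariant under the subgroup $O(n-27)$ that fixes $F$. So (12) applies to the directions of the real and imaginary parts of each row of $\Delta_\perp$. This gives
$$\mathbb E\big(\|\Delta\|^4\mid A,M_0\big)\le C\varepsilon^4\big(1+\|M_0\|^4\big).$$
Convexity gives $\|M\|^4\le(1+\varepsilon)^3\|M_0\|^4+(1+\varepsilon^{-1})^3\|\Delta\|^4$. Together with (11), these bounds imply
$$\mathbb E\big(S_h(M)\mid A,M_0\big)\le S_{h+C\varepsilon}(M_0)+C\varepsilon n .$$
By Jensen's inequality,
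$$\int e^{-S_h}d\mu'_\lambda\ge\mu'_\lambda(A)\exp n\big(\psi_N(h+C\varepsilon)-C\varepsilon\big).\tag{15}$$

The right side of (15) is at least $e^{-Cn}$, with $C$ independent of $\kappa$. Since $S_h\ge-Cn$, inequality (13) shows that $A^c$ carries a fraction at most $e^{-n}$ of the integral once $\kappa$ is large enough. This is the second assertion. The first follows from (14), (15) and the Lipschitz bound on $\psi_N$. ∎

## 6 Application to the Chern–Simons model

The action (1) is invariant under the centralizer $K$ of $\mathcal P$ in $E_6$. We use the $K\times O(n)$-invariant potential
$$U_{\mathcal P}=U'+|\mathcal PQ\mathcal P^T-Q|^2 .$$

**[Theorem 4]** *The zero set of $U_{\mathcal P}$ is $K\cdot St$. Formula (6) and Theorem 3 hold with this potential, with $E_6$ replaced by $K$ and $\mathcal V_{Sp}$ by $K\cdot St$. The subgroup of $K$ left unbroken is $(U(2)\times Sp(2,\mathbf H))/\mathbf Z_2$.*

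*Proof.* The new term requires the real structure to commute with $\mathcal P$. Suppose that $\sigma=\alpha\beta\gamma\alpha^{-1}$ does so. Then $\mathcal P'=\alpha^{-1}\mathcal P\alpha$ lies in $Sp(4)/\mathbf Z_2$, and it lifts to an element of order three in $Sp(4)$.

The conjugacy class of this lift is determined by the common multiplicity $k$ of the eigenvalues $e^{\pm2\pi i/3}$ on $\mathbf C^8$. The branching rule in section 2 gives the following traces.

| $k$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| on $S^2\mathbf C^8$ | 15 | 3 | 0 | 6 |
| on $\Lambda^4\mathbf C^8\ominus\Lambda^2\mathbf C^8$ | 0 | 3 | −3 | 9 |
| on $\mathfrak e_6$ | 15 | 6 | −3 | 15 |

Under the Yokota mapping, written explicitly in [1], $\mathcal P$ is conjugation by the $4\times4$ matrix that cyclically permutes the last three coordinates. So $\mathcal P$ has $k=2$. The element $\mathcal P'$ has the same trace on $\mathfrak e_6$, and hence also has $k=2$.

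Thus $\mathcal P'=b\mathcal Pb^{-1}$ for some $b\in Sp(4)/\mathbf Z_2$. Then $\alpha b\in K$ and $\sigma=(\alpha b)\beta\gamma(\alpha b)^{-1}$. This identifies the zero set.

The centralizer in $Sp(4)$ of an element with $k=2$ is $U(2)\times Sp(2,\mathbf H)$. An element of order three is not conjugate to its negative, so passing to the quotient gives the stated unbroken group.

The map $\Omega\mapsto\mathcal P\Omega\mathcal P^T$ is an isometry of the compact manifold $\mathcal R_{Sp}$, and it is linear in normal coordinates at a fixed point. The distance from $\Omega$ to its fixed set is therefore at most $C|\mathcal P\Omega\mathcal P^T-\Omega|$. The proof of Lemma 2 now gives $\mathrm{dist}(M,K\cdot St)^2\le CnU_{\mathcal P}$.

For $\lambda>\lambda_c$ the value $\min\Phi$ is unchanged, since the new term vanishes at $Q=s\mathbf 1$. The proofs of (6) and Theorem 3 used only these facts and the transitivity of the symmetry group on the zero set. They therefore apply to $K\times O(n)$. ∎

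In particular, (7) holds for $S=S_{CS}$ with this potential. The interacting bi-Chern–Simons model of [1] reduces to its single Chern–Simons part $S_R$ at the quantum level.

## 7 Conclusion and Discussion

We have given a mechanism of the kind requested in [2]. An $E_6$-invariant polynomial potential selects the splitting of [1] and makes $\mathcal F_I=0$ a property of the ground states. At strong coupling it removes $\mathcal F_I$ from the quantum theory. The compact $E_6$ and its positive hermitian product are kept throughout.

The results have a definite scope.

- The potential is a multi-trace term added to the action. We do not claim that the bare cubic action halves itself.
- The resulting universe carries the cutoff $FF^T=n\mathbf 1$.
- At finite $\lambda$, the decoupling is exact for holomorphic quantities, in the sense of the Proposition. Other observables can still detect $\mathcal F_I$.
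- Oscillatory weights are treated at fixed $N$, while Theorem 3 concerns real stabilized actions.

The interpretation of fermions, which is the other problem raised in [1], remains open.

## Appendix: Proof of Lemma 3

The function $\phi_\lambda$ has compact sublevel sets, so it attains its minimum. On $s=0$ it is strictly convex, and there $v=p(a)\ge2-\sqrt2$.

Put $\delta=a^2-s^2$. A critical point with $s>0$ satisfies
$$3\lambda s\delta=1,\qquad 2a^2-1=as .$$
With $t=s/a$, these are the equations (8). Regard the last of them as defining $\lambda(t)$, and put $q(t)=-3t^3+12t^2-t-4$. Then
$$\frac{d\log\lambda}{dt}=\frac{q(t)}{2t(1-t^2)(2-t)}.$$
At a critical point the second derivatives are
$$\phi_{aa}=\frac{4a}{s\delta}+\frac{a^2+s^2}{\delta^2},\qquad \phi_{ss}=\frac{3s^2-a^2}{\delta^2},\qquad \phi_{as}=-\frac{2as}{\delta^2}.$$
So $\phi_{aa}>0$, and the Hessian determinant is $a^3q(t)/(s\delta^3)$.

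The polynomial $q$ is convex on $[0,1]$, with $q(0)=-4$, $q(\frac23)=-\frac29$ and $q(1)=4$. It has a single root $t_*$ there, and $t_*>\frac23$. Hence there is no critical point with $s>0$ when $\lambda<\lambda(t_*)$. When $\lambda>\lambda(t_*)$ there are two: a saddle with $t<t_*$ and a nondegenerate local minimum with $t>t_*$.

Along the critical curve,
$$v=2-\frac{4-3t+t^3}{(2-t)^{3/2}},\qquad \frac{dv}{dt}=-\frac{3t(4t-1-t^2)}{2(2-t)^{5/2}} .$$
The derivative is negative on $[\frac23,1]$. Every minimizer with $s>0$ therefore has
$$v\le2-\frac{31\sqrt3}{36}<2-\sqrt2 .$$

If $x_1$ minimizes $\phi_{\lambda_1}$ and $x$ minimizes $\phi_\lambda$ with $\lambda>\lambda_1$, adding the two minimality inequalities gives $v(x)\le v(x_1)$. So once a minimizer has $s>0$, all minimizers at larger coupling have $s>0$.

Let $\lambda_c$ be the infimum of the couplings that admit such a minimizer. Then $\lambda_c\ge\lambda(t_*)>0$. Moreover,
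$$\phi_2(a,0)\ge4a^3-7a+5\ge5-\tfrac{14}3\sqrt{\tfrac7{12}}>1.4,\qquad \phi_2(0.95,0.85)=0.50125-\tfrac12\log0.18<1.4 .$$
Hence $\lambda_c\le2$. The uniqueness statements follow from the classification of critical points above.

Finally, $v$ vanishes at $t=1$, where $\lambda(t)$ has a simple pole. So $\lambda v$ is bounded on $[t_*,1)$. ∎
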